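# The Duplantier–Sheffield KPZ theorem by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the KPZ theorem of Duplantier and Sheffield in its full form: for balls of prescribed Liouville mass, an arbitrary random family of balls, all $\gamma\in[0,2)$ and all exponents $x\ge0$. We record the radius of a ball by a second point on its boundary. This turns the quantity to be estimated into an integral of Gaussian densities, and the KPZ relation follows by completing a square. The moment estimates needed are proved here. The same computation gives the relation up to multiplicative constants.

## 1. Introduction

### The theorem

Let $D\subset\mathbb C$ be a bounded domain and $h$ the zero-boundary Gaussian free field (GFF) on $D$, with covariance $G(z,w)\sim-\log|z-w|$. Let $h_\varepsilon(z)$ be its average on the circle $\partial B_\varepsilon(z)$. For $\gamma\in[0,2)$, the Liouville measure $\mu_h$ is the almost sure vague limit of
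$$\mu_\varepsilon(dz)=\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon(z)}\,dz,\qquad \varepsilon=2^{-n}\to0 .$$
As in [DS], we allow a deterministic continuous mean $h^0$ and put $\mu=e^{\gamma h^0}\mu_h$.

Balls are open. The *quantum ball* $B^\delta(z)$ has centre $z$ and radius
$$R_\delta(z)=\sup\{r\ge0:\mu(B_r(z))\le\delta\}.$$

Fix a compact set $K\subset D$. Let $\mathcal X$ be a random measurable family of balls $B_r(z)$, independent of $h$, all of which satisfy $z\in D$ and $\operatorname{dist}(z,K)\le r$. Put
$$F(r)=\mathbb E\,\mathrm{Leb}\{z:B_r(z)\in\mathcal X\},\qquad H(\delta)=\mathbb E\,\mu\{z:B^\delta(z)\in\mathcal X\}.$$

**Theorem.** *Let $x\ge0$, and let $\Delta\ge0$ solve*
$$x=\frac{\gamma^2}{4}\Delta^2+\Big(1-\frac{\gamma^2}{4}\Big)\Delta .$$

*(a) If $F(r)=r^{2x+o(1)}$ as $r\to0$, then $H(\delta)=\delta^{\Delta+o(1)}$ as $\delta\to0$.*

*(b) If $F(r)\asymp r^{2x}$ as $r\to0$, then $H(\delta)\asymp\delta^{\Delta}$ as $\delta\to0$.*

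Here $\asymp$ means that the ratio lies between two positive constants. When all centres lie in $K$, part (a) is Theorem 1.5 of Duplantier and Sheffield [DS]. When $\mathcal X$ consists of the balls meeting a random set $X\subset K$, it is their Theorem 1.4.

### Previous proofs

The proof in [DS] first replaces $B^\delta(z)$ by a surrogate ball, defined through a hitting time of the circle-average Brownian motion. It proves the relation for the surrogate by optional stopping or by large deviations. It then returns to true quantum balls through a lognormal tail bound and two conditional comparison estimates [DS, Lemmas 4.5–4.7 and §4.4]. The later accounts of this theorem that I know are partial: Garban [Ga] does not prove the comparison estimate, and Berestycki and Powell [BP, Chapter 3] give a sketch.

Shorter proofs are known for other KPZ statements. Hausdorff versions are due to Benjamini and Schramm [BS] and Rhodes and Vargas [RV], with a short proof in [BJRV]. The shortest argument is Aru's [Ar], for a dimension defined by $\mathbb E\sum\mu(S)^q$, summed over squares $S$ of equal Euclidean size. It takes the moment scaling of $\mu$ as an input. These results do not involve balls of prescribed mass. They also concern sets, so that $x\le1$, and do not give (a). The KPZ exponent has recently been found in the Liouville heat content and heat trace as well [BK].

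### What is new

The main contribution is the proof of (a). I have also not found (b) in the literature.

As the mass of a ball centred at $z$ grows at unit speed, its boundary sweeps out the measure $\mu$. Integration in $d\delta$ is therefore integration in $\mu(dw)$, where $w$ is a point on the boundary. This gives an exact formula for $H$ in terms of the mass of the *deterministic* ball $B_{|z-w|}(z)$ (Proposition 3). That mass is a lognormal variable times an independent factor of order one, and both bounds can be read off from the Gaussian density.

The surrogate ball, the stopping time and the comparison estimates all disappear. No tail bound for the supremum of a Gaussian field and no Gaussian comparison inequality is needed. Since we obtain a density, it does not matter that membership of $B_r(z)$ in $\mathcal X$ may depend irregularly on $z$ and $r$.

We assume only the existence of the limit $\mu_h$, which the statement presupposes (see [Ka, DS, Be]), and three textbook properties of the GFF.

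Several ingredients are classical. Rooted measures go back to Kahane and Peyrière [KP]. The statement of Lemma 1 is standard (see [Mo] for cascades, and [BP]). Its proof below uses the two-disc decomposition of [DS], and closes it by an absorption step in the spirit of Liu's work on cascades [Li]. The dyadic sum in Lemma 2 is the usual way to integrate a singularity against $\mu$, as in [DKRV]. The ball $B_{|z-w|}(z)$ with two marked points appears, for a different purpose, in the energy estimates of [RV].

## 2. Notation and standard tools

Dilating $D$ by a power of $2$ multiplies radii, areas and $\mu$ by constants. We may therefore assume $\operatorname{dist}(K,\partial D)>3$. Let $K_j$ be the closed $j$-neighbourhood of $K$. Constants $c,C>0$ may depend on $\gamma,D,K,h^0$ and the exponents involved, but never on points, radii or $\delta$. Put
$$\xi(q)=\Big(2+\frac{\gamma^2}2\Big)q-\frac{\gamma^2}{2}q^2,\qquad \lambda(s)=\Big(2-\frac{\gamma^2}2\Big)s+\frac{\gamma^2}{2}s^2 .$$
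The KPZ relation reads $\lambda(\Delta)=2x$. Because $\gamma<2$, we have $\lambda'(\Delta)>0$, and we can fix $q_0\in(0,1]$ with $\xi(q_0)>\gamma^2q_0$.

Write $G(z,w)=-\log|z-w|+g(z,w)$. The function $g$ is continuous on $D\times D$. The conformal radius $\operatorname{crad}(z,D)=e^{g(z,z)}$ lies between $\operatorname{dist}(z,\partial D)$ and $\operatorname{diam}D$. We use the following facts [BP, Chapter 1].

**Cameron–Martin.** If $Z$ is a linear functional of $h$, weighting by $e^Z/\mathbb Ee^Z$ shifts $h$ by $\operatorname{Cov}(Z,h(\cdot))$. In particular, for $\chi\in C_c^\infty(D)$, the law of $h+a\chi$ tends to that of $h$ in total variation as $a\to0$.

**Markov property.** On an open set $V\subset D$ we have $h=h^V+\varphi$. Here $h^V$ consists of independent zero-boundary GFFs on the components of $V$. The field $\varphi$ is an independent centred Gaussian harmonic function, with $\operatorname{Var}\varphi(y)=\log\big(\operatorname{crad}(y,D)/\operatorname{crad}(y,V)\big)$.

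**Circle averages.** If $\overline{B_r(z)}\subset D$, the covariance of $h_r(z)$ and $h(y)$ is
$$G_r(z,y)=-\log\max(r,|y-z|)+g(z,y).$$

By its definition, $\mu_h$ depends locally on $h$, and $\mu_{h+f}=e^{\gamma f}\mu_h$ wherever $f$ is continuous.

Let $z\in K_2$, $r=e^{-t}\le1$ and $N=h_r(z)-h_1(z)$. Then $N$ has variance $t$, and its covariance with $h(y)$ is also $t$ for every $y\in B_r(z)$. So $N$ is independent of $(h-N)|_{B_r(z)}$, and therefore
$$N\sim\mathcal N(0,t)\ \text{ is independent of }\ e^{-\gamma N}\mu|_{B_r(z)} .\tag{1}$$

Finally, let $m(z)=e^{\gamma h^0(z)}\operatorname{crad}(z,D)^{\gamma^2/2}$, and let $\mu^z=e^{\gamma^2G(z,\cdot)}\mu$, with no mass at $z$. The standard *rooting formula* says that, for measurable $\Phi\ge0$,
$$\mathbb E\int\Phi(z,\mu)\,\mu(dz)=\int \mathbb E\,\Phi(z,\mu^z)\,m(z)\,dz .\tag{2}$$
It is the limit of the Cameron–Martin formula as $\varepsilon\to0$. The appendix gives a proof for completeness. In particular $\mathbb E\mu(dz)=m(z)\,dz$. Applying (2) twice gives
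$$\mathbb E\iint\Psi(z,w,\mu)\,\mu(dw)\mu(dz)=\iint\mathbb E\,\Psi(z,w,\mu^{z,w})\,\rho(z,w)\,dw\,dz,\tag{3}$$
where
$$\mu^{z,w}=e^{\gamma^2G(z,\cdot)+\gamma^2G(w,\cdot)}\mu,\qquad \rho(z,w)=m(z)m(w)e^{\gamma^2G(z,w)}.$$

## 3. The mass of a fixed ball

**Lemma 1.** *For each $q\le1$ we have $\mathbb E\,\mu(B_r(z))^q\le Cr^{\xi(q)}$ for all $z\in K_2$ and $0<r\le1$.*

*Proof.* Since $h^0$ is bounded on $K_3$, we may take $h^0=0$.

*The case $0\le q\le1$.* By (1), $\mu(B_r(z))=e^{\gamma N}W$ with $W$ independent of $N$. Hence $\mathbb EW=r^{\gamma^2/2}\,\mathbb E\mu(B_r(z))\le Cr^{2+\gamma^2/2}$. By Jensen's inequality,
$$\mathbb E\,\mu(B_r(z))^q\le r^{-\gamma^2q^2/2}(\mathbb EW)^q\le Cr^{\xi(q)}.$$

*The case $q=-s<0$.* Let $\nu$ be a finite random measure on a set $A$. Let $\varphi$ be an independent continuous centred Gaussian field on $A$ with variance at most $\sigma^2$. For $\alpha>0$, Jensen's inequality gives
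$$\Big(\alpha+\int_A e^{\gamma\varphi}d\nu\Big)^{-s}\le(\alpha+\nu(A))^{-s-1}\Big(\alpha+\int_A e^{-s\gamma\varphi}d\nu\Big).$$
Averaging first over $\varphi$, we get
$$\mathbb E\Big(\alpha+\int_A e^{\gamma\varphi}d\nu\Big)^{-s}\le e^{\gamma^2s^2\sigma^2/2}\;\mathbb E(\alpha+\nu(A))^{-s}.\tag{4}$$
By monotone convergence, (4) also holds for $\alpha=0$.

Let $M$ be the Liouville mass of $B_{1/2}(0)$ for the GFF on the unit disc. By scaling, for the GFF on a disc of radius $r=2^{-k}$, the mass of the concentric disc of radius $r/2$ has the law of $r^{2+\gamma^2/2}M$.

Apply the Markov property in the unit disc with
$$V=B_{1/4}(\tfrac14)\cup B_{1/4}(-\tfrac14),\qquad A=B_{1/8}(\tfrac14)\cup B_{1/8}(-\tfrac14),\qquad\nu=\mu_{h^V}.$$
Then
$$M\ge\int_Ae^{\gamma\varphi}d\nu,\qquad\nu(A)=4^{-2-\gamma^2/2}(M_1+M_2),$$
where $M_1,M_2$ are independent copies of $M$. It follows that $\mathbb P(M=0)\le\mathbb P(M=0)^2$. Since $\mathbb EM>0$, we conclude that $M>0$ almost surely.

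Put $I_\alpha=\mathbb E(\alpha+M)^{-s}$, which is finite for $\alpha>0$. Apply (4), and then split according to whether $M_2>\eta$:
$$I_\alpha\le C\,\mathbb E(\alpha+M_1+M_2)^{-s}\le C\eta^{-s}+C\,\mathbb P(M\le\eta)\,I_\alpha .$$
Here $C$ depends only on $\gamma$ and $s$. Choose $\eta>0$ with $C\,\mathbb P(M\le\eta)\le\frac12$. Then $I_\alpha\le2C\eta^{-s}$ for every $\alpha>0$, so $\mathbb EM^{-s}<\infty$.

Now let $r=2^{-k}$, and apply the Markov property in $D$ with $V=B_r(z)$ and $A=B_{r/2}(z)$. We can use (4) with $\alpha=0$ and $\sigma^2=\log(C/r)$:
$$\mathbb E\,\mu(B_r(z))^{-s}\le Cr^{-\gamma^2s^2/2}\,r^{-(2+\gamma^2/2)s}\,\mathbb EM^{-s}\le Cr^{\xi(-s)}.$$
Other radii follow by monotonicity. ∎

For $z\in K_1$ and $0<|z-w|<1$, write
$$r=e^{-t}=|z-w|,\qquad B_{zw}=B_r(z).$$
With $N$ as in (1), define $Y=Y_{z,w}$ by
$$\mu^{z,w}(B_{zw})=e^{\gamma N-(2-3\gamma^2/2)t}\;Y.\tag{5}$$
By (1), $Y$ is independent of $N$. The next lemma shows that it is of order one.

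**Lemma 2.** *For each $q\le0$, and for $q=q_0$, we have $\mathbb EY^q\le C$ uniformly in $z$ and $w$.*

*Proof.* The $q$-th moment of the exponential factor in (5) is $r^{\xi(q)-2\gamma^2q}$. By independence, it suffices to show that
$$\mathbb E\,\mu^{z,w}(B_{zw})^q\le Cr^{\xi(q)-2\gamma^2q}.\tag{6}$$

On $B_{zw}$, the density of $\mu^{z,w}$ with respect to $\mu$ is comparable to $|y-z|^{-\gamma^2}|y-w|^{-\gamma^2}$. This is at least $cr^{-2\gamma^2}$, so Lemma 1 gives (6) for $q\le0$.

For $y\in B_{zw}$, the larger of $|y-z|$ and $|y-w|$ is at least $r/2$, and the smaller is less than $r$. With $r_k=2^{-k}r$, it follows that
$$\mu^{z,w}(B_{zw})\le Cr^{-\gamma^2}\sum_{k\ge0}r_k^{-\gamma^2}\big(\mu(B_{r_k}(z))+\mu(B_{r_k}(w))\big).$$
For $q=q_0$, subadditivity of $u\mapsto u^q$ and Lemma 1 bound the left side of (6) by $Cr^{-\gamma^2q}\sum_k r_k^{\xi(q)-\gamma^2q}$. This geometric series converges by the choice of $q_0$, and (6) follows. ∎

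## 4. An exact formula

Let $p(z,r)=\mathbb P(B_r(z)\in\mathcal X)$. By independence and Fubini's theorem,
$$F(r)=\int p(z,r)\,dz,\qquad H(\delta)=\mathbb E\int p(z,R_\delta(z))\,\mu(dz).$$
Let $p_0(z,r)=p(z,r)\mathbf 1_{r<1}$, which vanishes for $z\notin K_1$. Define $H_0$ in the same way as $H$, with $p_0$ in place of $p$.

**Large balls are negligible.** A set of diameter less than $1$ that contains a point with $R_\delta\ge1$ has mass at most $\delta$. Covering $D$ by finitely many sets of diameter less than $1$ gives $\mu\{R_\delta\ge1\}\le C\delta$.

Fix a finite $\frac12$-net $(z_i)$ of $K_1$. A ball of $\mathcal X$ with radius at least $1$ contains a unit ball centred in $K_1$, and hence some $B_{1/2}(z_i)$. Since $\mu(B^\delta(z))\le\delta$, Lemma 1 and Markov's inequality give
$$0\le H(\delta)-H_0(\delta)\le C\delta\sum_i\mathbb P\big(\mu(B_{1/2}(z_i))\le\delta\big)=O(\delta^s)\quad\text{for every }s>0.$$

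It therefore suffices to prove the theorem for $H_0$. If $\gamma=0$, then $H_0(\delta)=F(\sqrt{\delta/\pi})$ for $\delta<\pi$, and we are done. From now on $\gamma>0$. By (5), the variable $\mu^{z,w}(B_{zw})$ then has a probability density, which we call $f_{z,w}$.

**Proposition 3.** *The function $H_0$ is continuous on $(0,\infty)$, and for almost every $\delta$,*
$$H_0(\delta)=\iint p_0(z,|z-w|)\,f_{z,w}(\delta)\,\rho(z,w)\,dw\,dz.\tag{7}$$

*Proof.* A fixed point or circle almost surely has $\mu$-mass zero, because $\mathbb E\mu(dz)=m(z)\,dz$. Apply (2) to the indicator of $\mu(\{z\})>0$, and (3) to the indicator of $\mu(\partial B_{|z-w|}(z))>0$. Both right sides vanish. So almost surely, for $\mu$-almost every $z$, the function $L(r)=\mu(B_r(z))$ is continuous on $[0,1]$, with $L(0)=0$.

Fix such a $z\in K_1$. We have $R_\delta(z)<r$ if and only if $\delta<L(r)$. Thus $\delta\mapsto R_\delta(z)$ sends Lebesgue measure on $(0,L(1))$ to $dL$. The measure $dL$ is also the image of $\mu|_{B_1(z)}$ under $w\mapsto|z-w|$. Moreover $L(R_\delta(z))=\delta$ for $\delta<L(1)$. Hence, for Borel $\psi\ge0$,
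$$\int_0^\infty\psi(\delta)\,p_0(z,R_\delta(z))\,d\delta=\int\psi\big(\mu(B_{zw})\big)\,p_0(z,|z-w|)\,\mu(dw).$$
Integrate against $\mu(dz)$, take expectations, and use (3):
$$\int_0^\infty\psi(\delta)H_0(\delta)\,d\delta=\iint p_0(z,|z-w|)\;\mathbb E\,\psi\big(\mu^{z,w}(B_{zw})\big)\,\rho(z,w)\,dw\,dz.$$
Since $\psi$ is arbitrary, this proves (7).

For continuity, note that $\min(R_\delta(z),1)$ depends only on $\delta^{-1}\mu|_{B_1(z)}$. By (2), $H_0(\delta)$ is therefore the expectation of a fixed *bounded* function of $\delta^{-1}\mu|_{K_2}$. Take $\chi\in C_c^\infty(D)$ equal to $1$ on $K_2$. Replacing $\delta$ by $e^{-\gamma a}\delta$ has the same effect as replacing $h$ by $h+a\chi$. Convergence in total variation gives $H_0(e^{-\gamma a}\delta)\to H_0(\delta)$ as $a\to0$. ∎

## 5. Proof of the theorem

**Completing the square.** For fixed $t>0$, let
$$n_s(u)=\frac1{\gamma\sqrt{2\pi t}}\exp\Big(-\frac{(u+\lambda'(s)t)^2}{2\gamma^2t}\Big).$$
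Since $\lambda''=\gamma^2$, differentiation in $s$ shows that
$$e^{su+\lambda(s)t}\,n_s(u)\ \text{ does not depend on } s.\tag{8}$$

We have $\lambda'(-1)=2-3\gamma^2/2$, so (5) gives
$$f_{z,w}(\delta)=\delta^{-1}\,\mathbb E\,n_{-1}\big(\log(\delta/Y)\big).$$
In the coordinates $w=z+e^{-t+i\theta}$, with $z\in K_1$ and $t>0$,
$$\rho(z,w)\,dw\asymp e^{(\gamma^2-2)t}\,dt\,d\theta=e^{\lambda(-1)t}\,dt\,d\theta.$$
Insert these two expressions into (7), and use (8) to pass from $-1$ to an arbitrary $s$. For almost every $\delta$, we obtain
$$H_0(\delta)\asymp\delta^s\int_0^\infty e^{\lambda(s)t}\int_{K_1}p(z,e^{-t})\,J_s\,dz\,\frac{dt}{\sqrt t},\tag{9}$$
where
$$J_s=J_s(\delta,z,t)=\int_0^{2\pi}\mathbb E\Big[Y^{-1-s}\exp\Big(-\frac{(\lambda'(s)t+\log\delta-\log Y)^2}{2\gamma^2t}\Big)\Big]d\theta .$$
The bounds on $H_0$ that we deduce from (9) are continuous in $\delta$. Since $H_0$ is continuous too, they hold with no exceptional set.

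**Upper bound in (a).** Take $s<\Delta$ close enough to $\Delta$ that $s>-1$ and $\lambda(s)<2x$. Lemma 2 gives $J_s\le C$, so
$$H_0(\delta)\le C\delta^s\int_0^\infty e^{\lambda(s)t}F(e^{-t})\,\frac{dt}{\sqrt t}.$$
The integral is finite, because $F$ is bounded and $F(e^{-t})=e^{-2xt+o(t)}$. Letting $s\uparrow\Delta$ gives $H_0(\delta)\le\delta^{\Delta+o(1)}$.

**Lower bound in (a) and (b).** Take $s=\Delta$. Put $v=\lambda'(\Delta)>0$ and $T=v^{-1}\log(1/\delta)$, and let $\delta$ be small enough that $T\ge1$. The Gaussian factor in $J_\Delta$ is
$$\exp\Big(-\frac{(v(t-T)-\log Y)^2}{2\gamma^2t}\Big).\tag{10}$$
By Lemma 2 and Markov's inequality, there is a constant $b$ such that $\mathbb P(|\log Y|\le b)\ge\frac12$ for all $z,w$. Hence $J_\Delta\ge c$ whenever $T\le t\le T+\sqrt T$, and (9) gives
$$H_0(\delta)\ge c\,\delta^\Delta\cdot\frac1{\sqrt T}\int_T^{T+\sqrt T}e^{2xt}F(e^{-t})\,dt .$$
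Under the hypothesis of (a), this average is $e^{o(T)}=\delta^{o(1)}$. This completes the proof of (a). Under the hypothesis of (b), the average is bounded below by a positive constant.

**Upper bound in (b).** Keep $s=\Delta$. On the event $|\log Y|\le v|t-T|/2$, the factor (10) is at most $e^{-c(t-T)^2/t}\le e^{-c(\sqrt t-\sqrt T)^2}$. On the complement, $1\le(Y+Y^{-1})e^{-v|t-T|/2}$. Lemma 2 therefore gives
$$J_\Delta\le Ce^{-c(\sqrt t-\sqrt T)^2}+Ce^{-v|t-T|/2}.$$
The integral of the right side against $dt/\sqrt t$ is bounded uniformly in $T$. Since $e^{2xt}F(e^{-t})$ is bounded, (9) gives $H_0(\delta)=O(\delta^\Delta)$. ∎

## Appendix. The rooting formula

We derive (2) from the almost sure convergence $\mu_\varepsilon\to\mu_h$ alone. We may take $h^0=0$. It suffices to treat bounded $\Phi$ that are jointly continuous (for the vague topology on measures) and vanish for $z$ outside a compact set. Call this set $K$ and dilate as in Section 2.

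Let $\varepsilon=2^{-n}\le\frac12$. On $K_2$ we have $\mathbb E\mu_\varepsilon(dz)=m(z)\,dz$. The argument for $0\le q\le1$ in Lemma 1, with $N$ taken at radius $2r$, gives
$$\mathbb E\,\mu_\varepsilon(B_r(z))^{q_0}\le Cr^{\xi(q_0)}\qquad(z\in K,\ \varepsilon\le r\le\tfrac12).$$
By Fatou's lemma, the same bound holds for $\mu$ and all $r\le\frac12$. Since $\sum_k2^{-k(\xi(q_0)-\gamma^2q_0)}<\infty$, for each $z\in K$ we have almost surely that $\mu(\{z\})=0$ and that $\mu^z$ is locally finite.

Weighting by $\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon(z)}/m(z)$ shifts $h$ by the continuous function $\gamma G_\varepsilon(z,\cdot)$. Therefore
$$\mathbb E\int\Phi(z,\mu)\,\mu_\varepsilon(dz)=\int\mathbb E\,\Phi\big(z,e^{\gamma^2G_\varepsilon(z,\cdot)}\mu\big)\,m(z)\,dz.\tag{11}$$
On $K$, the same shift multiplies $\mu_\varepsilon(dy)$ by at most $C\max(\varepsilon,|y-z|)^{-\gamma^2}$. Hence
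$$\mathbb E\,\mu_\varepsilon(K)^{1+q_0}\le C\sup_{z\in K}\mathbb E\Big(\mu_\varepsilon(K)+\sum_{k=1}^n2^{k\gamma^2}\mu_\varepsilon(B_{2^{-k}}(z))\Big)^{q_0}\le C\sum_{k\ge0}2^{-k(\xi(q_0)-\gamma^2q_0)}<\infty .$$

So the variables $\mu_\varepsilon(K)$ are uniformly integrable, and the left side of (11) converges to that of (2). Since $G_\varepsilon\uparrow G$, we have $e^{\gamma^2G_\varepsilon(z,\cdot)}\mu\to\mu^z$ vaguely, almost surely for each $z$. By bounded convergence, the right side of (11) converges to that of (2). ∎
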